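\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\dm}{\diamond}
\newcommand{\eps}{\epsilon}
\newcommand{\angl}[1]{\langle #1\rangle}

\title{Forests, cumulants, and one exponential martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the generalized forest expansion of Friz, Gatheral and Radoi\v{c}i\'c, and of the cumulant recursion under finitely many moments. The recursion itself defines a stochastic exponential with a nilpotent parameter, and Jensen's inequality shows that this exponential is a true martingale. There is no truncation of the data, no approximation, and no estimate of a stochastic integral. We also correct the convergence statement. Exponential moments of the terminal variable are not sufficient, as a Gaussian example shows, and we identify the condition that is necessary and sufficient.
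\end{abstract}

\section{Introduction}

\subsection{Statements of main results}

Fix a horizon $T\in(0,\infty]$ and a filtration $(\cF_t)_{0\le t\le T}$ satisfying the usual conditions. We assume that its martingales have versions that are continuous on the closed interval $[0,T]$, as is the case for a Brownian filtration. Write $\E_t=\E[\,\cdot\,|\cF_t]$.

Let $A_T$ be $\cF_T$-measurable, with martingale $Y_t=\E_tA_T$. One would like to compute conditional transforms of $A_T$ from iterated brackets of $Y$. Al\`os, Gatheral and Radoi\v{c}i\'c \cite{AGR} found a forest expansion of this kind for log-prices, and Lacoin, Rhodes and Vargas \cite{LRV} found a quadratic recursion for cumulants. Friz, Gatheral and Radoi\v{c}i\'c \cite{FGR} unified the two in their $\mG$ expansion, which we reprove here. It is built from the following operation.

\begin{definition}[\cite{AGR,FGR}]
For continuous semimartingales $U,U'$ whose covariation is integrable, set
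\[
(U\dm U')_t:=\E_t\angl{U,U'}_T-\angl{U,U'}_t .
\]
\end{definition}

This product is bilinear and symmetric, and it depends only on the martingale parts of its factors. For $z=(z_1,z_2)$, the forests $\mG^k=\mG^k(z)$ are defined by
\begin{equation}\label{Grec}
\mG^2=\big(\tfrac12z_1^2+z_2\big)\,Y\dm Y,\qquad
\mG^k=z_1Y\dm\mG^{k-1}+\frac12\sum_{j=2}^{k-2}\mG^{j}\dm\mG^{k-j}\quad(k\ge3).
\end{equation}

A random vector $W$ \emph{has exponential moments} if $\E e^{r|W|}<\infty$ for some $r>0$. Throughout, $t$ is fixed, and conditional expectations that depend on a parameter are computed with a regular conditional law. Logarithms are the continuous branches vanishing at $z=0$.

\begin{theorem}[$\mG$ expansion]\label{thmG}
Let $A_T$ be real-valued, with moments of all orders. Then \eqref{Grec} is well defined, and the following hold almost surely.

\smallskip\noindent
(i) For every $N\ge2$, as $z\to0$ in $(i\R)^2$,
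\begin{equation}\label{Gasym}
\log\E_te^{z_1Y_T+z_2\angl Y_T}=z_1Y_t+z_2\angl Y_t+\sum_{k=2}^N\mG^k_t(z)+O\big((|z_1|+|z_2|^{1/2})^{N+1}\big).
\end{equation}
(ii) Let $A_T$ have exponential moments. If $\angl Y_T$ has them too, there is an $\cF_t$-measurable $\rho_t>0$ such that, for $z\in\C^2$ with $|z|<\rho_t$,
\begin{equation}\label{Gconv}
\log\E_te^{z_1Y_T+z_2\angl Y_T}=z_1Y_t+z_2\angl Y_t+\sum_{k\ge2}\mG^k_t(z),
\end{equation}
and the series converges absolutely. More precisely, such a radius exists at $\omega$ if and only if
\begin{equation}\label{cond}
\big(\E_te^{r\angl Y_T}\big)(\omega)<\infty\quad\text{for some }r>0.
\end{equation}
On the line $z_2=0$, no condition on $\angl Y_T$ is needed.

\smallskip\noindent
(iii) The same holds for $\R^d$-valued $A_T$, with $z_1\in\C^d$, $z_2\in\C^{d\times d}$ and, summing over repeated indices,
\[
z_1Y=z_{1;i}Y^i,\qquad z_2\angl Y=z_{2;i,j}\angl{Y^i,Y^j},\qquad
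\mG^2=\big(\tfrac12z_{1;i}z_{1;j}+z_{2;i,j}\big)\,Y^i\dm Y^j .
\]
In \eqref{cond}, the matrix $\angl Y_T$ is replaced by its trace.
\end{theorem}

This is \cite[Theorem 1.1]{FGR}, with one necessary change.\footnote{All references to \cite{FGR} are to the arXiv version. We make no claim about the wording of the journal version. The survey \cite{FG} leaves the integrability conditions unspecified.} There, (ii) is stated under exponential moments of $A_T$ alone, and the proof asserts that $\angl Y_T$ inherits them. \emph{That assertion, and part (ii) as printed, are false}; see Example~\ref{counter}. The equivalence with \eqref{cond} means that we prove the printed conclusion in every case in which it is true.

The same argument gives \cite[Theorem 1.2]{FGR}, with its original hypotheses.

\begin{theorem}[$\mK$ expansion]\label{thmK}
(i) If $A_T\in L^N$, the recursion
\begin{equation}\label{Krec}
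\mK^1=Y,\qquad \mK^n=\frac12\sum_{j=1}^{n-1}\mK^j\dm\mK^{n-j}\quad(n\ge2)
\end{equation}
is well defined for $n\le N$, and almost surely
\[
\log\E_te^{zA_T}=\sum_{n=1}^Nz^n\mK^n_t+o(|z|^N)\qquad\text{as }z\to0\text{ in }i\R .
\]
In particular, $n!\,\mK^n_t$ is the $n$th conditional cumulant of $A_T$.

\smallskip\noindent
(ii) If $A_T$ has exponential moments, then almost surely $\sum_n z^n\mK^n_t$ has a positive radius of convergence and equals $\log\E_te^{zA_T}$ on its open disc of convergence.

\smallskip\noindent
(iii) For $\R^d$-valued $A_T$, read \eqref{Krec} as a recursion for tensors and replace $z^n\mK^n$ by $\langle z^{\otimes n},\mK^n\rangle$. Then (i) holds, and so does the equality in (ii) near $z=0$. The joint cumulants are the entries of the symmetrization of $n!\,\mK^n_t$.
\end{theorem}

\subsection{Trees, forests and reordering}

An iterated diamond product of $k$ factors is a binary tree with $k$ leaves, and $\mG^k$ is a linear combination of such trees. With $\gamma=\frac12z_1^2+z_2$ and $D=Y\dm Y$,
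\[
\mG^2=\gamma D,\qquad \mG^3=z_1\gamma\,Y\dm D,\qquad
\mG^4=\tfrac12\gamma^2\,D\dm D+z_1^2\gamma\,Y\dm(Y\dm D).
\]
Give the entries of $z_1$ \emph{weight} one and those of $z_2$ weight two. By induction, the coefficients in $\mG^k$ are homogeneous polynomials of weight $k$. In \cite{FGR}, forest reordering is deduced from the convergence of two series. Our proof gives it from moments alone, as identity \eqref{weight} below.

\begin{cor}[Forest reordering]
If $A_T$ has moments of all orders, the formal series $z_1Y_t+z_2\angl Y_t+\sum_{k\ge2}\mG_t^k(z)$ is the conditional cumulant series of $(Y_T,\angl Y_T)$, with its terms grouped by weight.
\end{cor}

\section{Proofs}

Besides It\^o's formula, we use three textbook facts \cite[Ch.~II and IV]{RY}. For continuous martingales $U,U'$, the Kunita--Watanabe inequality and the Burkholder--Davis--Gundy and Doob inequalities give
\begin{equation}\label{tools}
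\int_0^T|d\angl{U,U'}|\le\angl U_T^{1/2}\angl{U'}_T^{1/2},\qquad
\big\|\angl U_T^{1/2}\big\|_p\le C_p\|U_T\|_p\quad(1<p<\infty).
\end{equation}
The third fact is that a local martingale of class (D), meaning that its values at stopping times are uniformly integrable, is a uniformly integrable martingale.

\subsection{Proof of Theorem \ref{thmG}}

We compute with polynomials in a symbol $\eps$, subject to the rule $\eps^{N+1}=0$. The exponential of a polynomial without constant term is then a finite sum. Expectations and stochastic integrals act on coefficients.

\begin{lemma}\label{key}
For $1\le k\le N$, let $\xi_k\in L^{N/k}$ be real and $\cF_T$-measurable. Then the recursion
\begin{equation}\label{Xrec}
X^k_t=\E_t\xi_k+\frac12\sum_{j=1}^{k-1}(X^j\dm X^{k-j})_t
\end{equation}
is well defined for $k\le N$, and
\[
\E_t\exp\Big(\sum_{k=1}^N\eps^k\xi_k\Big)=\exp\Big(\sum_{k=1}^N\eps^kX^k_t\Big).
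\]
\end{lemma}

\begin{proof}
Let $U,U'$ be martingales with $U_T\in L^{N/j}$ and $U'_T\in L^{N/l}$, where $j,l\ge1$ and $j+l\le N$. By \eqref{tools} and H\"older's inequality,
\begin{equation}\label{holder}
\int_0^T|d\angl{U,U'}|\in L^{N/(j+l)} .
\end{equation}
We may therefore define, by induction on $k\le N$,
\[
V^k=\frac12\sum_{j=1}^{k-1}\angl{M^j,M^{k-j}},\qquad M^k_t=\E_t(\xi_k+V^k_T),
\]
and $R_k:=|\xi_k|+\int_0^T|dV^k|$ lies in $L^{N/k}$. The processes $X^k:=M^k-V^k$ solve \eqref{Xrec}, and $X^k_T=\xi_k$.

Put $X=\sum\eps^kX^k$ and $M=\sum\eps^kM^k$. Since $\eps^{N+1}=0$, the definition of the $V^k$ says exactly that $X=M-\frac12\angl M$, where $\angl M=\sum\eps^{j+l}\angl{M^j,M^l}$. The map $x\mapsto e^x$ is polynomial in the coefficients of $x$, with first and second derivatives $e^xh$ and $e^xhh'$. It\^o's formula thus gives
\[
d\,e^X=e^X\big(dX+\tfrac12\,d\angl M\big)=e^X\,dM ,
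\]
so each coefficient $H$ of $e^X$ is a local martingale.

Let $S=1+\sum_kR_k^{N/k}\in L^1$. By Jensen's inequality,
\[
|X^k_t|=\big|\E_t(\xi_k+V^k_T-V^k_t)\big|\le\E_tR_k\le(\E_tS)^{k/N}.
\]
Now $H$ is a linear combination of products $X^{k_1}\cdots X^{k_r}$ with $k_1+\dots+k_r\le N$. Hence $|H_t|\le C_N\,\E_tS$, for all $t$ at once by continuity. So $H$ is of class (D), and $\E_tH_T=H_t$, which is the claim.
\end{proof}

We treat all dimensions together, so that part (iii) is included. By \eqref{tools}, the vector $W=(Y_T,\angl Y_T)$ has moments of all orders. By \eqref{holder} and induction, all iterated diamond products of the $Y^i$ exist. Thus $\mG^k_t(z)$ is a well-defined polynomial in $z$.

For real $z$, apply the lemma with any $N\ge2$, with $\xi_1=z_1Y_T$ and $\xi_2=z_2\angl Y_T$, and with the other $\xi_k$ equal to zero. Since $\E_t\angl Y_T=\angl Y_t+(Y\dm Y)_t$ and $\dm$ ignores terms of finite variation, \eqref{Xrec} becomes \eqref{Grec}:
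\[
X^1=z_1Y,\qquad X^2=z_2\angl Y+\mG^2,\qquad X^k=\mG^k\quad(k\ge3).
\]
Let $\mu$ be the conditional law of $W$ given $\cF_t$. Almost surely it has all moments, and we form the formal series
\[
m(z)=\sum_\alpha\frac{z^\alpha}{\alpha!}\int w^\alpha\,\mu(dw),\qquad \log m(z)=\sum_\alpha c_\alpha z^\alpha .
\]
The left side of the identity in the lemma is $m(\eps z_1,\eps^2z_2)$. Taking formal logarithms,
\begin{equation}\label{weight}
X^k_t(z)=\sum_{\alpha\text{ of weight }k}c_\alpha z^\alpha\qquad(k\ge1).
\end{equation}
Both sides are polynomials in $z$. Using rational $z$, we see that one null set serves for all $k$ and all complex $z$. Fix $\omega$ outside it. What remains concerns only the function $\varphi(z)=\int e^{z\cdot w}\mu(dw)$.

\medskip\noindent
\emph{Part (i).} For imaginary $z$, the function $\varphi$ is smooth, with Taylor series $m$. So $\log\varphi$ is smooth near $0$, with Taylor series $\sum c_\alpha z^\alpha$. Expand it to degree $N$. The remainder, and each monomial of weight above $N$, is $O((|z_1|+|z_2|^{1/2})^{N+1})$. By \eqref{weight}, the other monomials add up to $X^1_t+\dots+X^N_t$. This is \eqref{Gasym}.

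\medskip\noindent
\emph{Part (ii).} Set
\[
\rho_t=\sup\Big\{r\ge0:\int e^{r|w|}\mu(dw)<2\Big\}.
\]
Exponential moments under $\mathbb P$ imply exponential moments under $\mu$, almost surely. The norm of the matrix $\angl Y_T$ is at most its trace $Q$. So $\rho_t>0$ under \eqref{cond}, by dominated convergence.

For $|z|<\rho_t$, the absolute values of the nonconstant terms of $m(z)$ sum to at most $\int e^{|z||w|}d\mu-1<1$. Hence $\varphi(z)=m(z)$, and
\[
\log\varphi(z)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,(m(z)-1)^n
\]
still converges absolutely when it is expanded into monomials. Grouping these by weight gives \eqref{Gconv}. For $z_2=0$, argue in the same way with $Y_T$ in place of $W$.

Conversely, suppose that $\sum_k\mG^k_t(0,s\,\mathrm{Id})$ converges for some $s\ne0$. By \eqref{weight}, the formal logarithm of $\sum_ns^n\E_tQ^n/n!$ then has a positive radius of convergence. So has this series itself, and \eqref{cond} follows by monotone convergence. \qed

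\subsection{Proof of Theorem \ref{thmK}}

Let $A_T\in L^N$ be $\R^d$-valued. The tensors $\mK^1,\dots,\mK^N$ exist by \eqref{holder}. Apply Lemma~\ref{key} with $\xi_1=z\cdot A_T$ and the other $\xi_k$ equal to zero. As in \eqref{weight}, we find for $n\le N$ that $X^n_t=\langle z^{\otimes n},\mK^n_t\rangle$ is the part of degree $n$ in the formal logarithm of the conditional moment series of $A_T$. The conditional characteristic function is of class $C^N$, so Taylor's theorem gives (i), in every dimension.

Under exponential moments, equality near $0$ is the case $z_2=0$ of Theorem~\ref{thmG}. This completes (iii). Finally, let $d=1$ and let $\rho$ be the radius of convergence of $\sum z^n\mK^n_t$. The exponential of this sum is holomorphic for $|z|<\rho$, so its Taylor series, the moment series, converges absolutely there. The even terms show that $\E_t\cosh(|z|A_T)<\infty$. The moment series therefore sums to $\E_te^{zA_T}$ on the whole disc, which is (ii). \qed

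\section{Relation to other works}

The proof in \cite{FGR} starts from the function $\eps\mapsto\log\E_t\exp(\eps z_1Y_T+\eps^2z_2\angl Y_T)$ and derives an equation for it. This requires a stochastic logarithm to be a true martingale. It also requires brackets and conditional expectations to be expanded term by term in a series whose radius is random. The case without exponential moments takes a second argument, by truncation and passage to the limit in the recursion.

We go in the opposite direction, from the recursion to the moments, and none of these steps arises. The bound \eqref{holder}, which serves to make sense of the recursion, is the argument of \cite[Lemma 2.1]{FGR}. The only estimate we add to it in Lemma~\ref{key} is Jensen's inequality. That the coefficients of the exponential form a graded family of martingales is observed in the remark on Hermite polynomials in \cite[Section 2]{FGR}, where they are used to recover the second cumulant.

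The martingales $M^k$, and the idea of putting them into an exponential martingale, go back to Lacoin, Rhodes and Vargas \cite[Section 3]{LRV}. They use a small real parameter, a change of measure and a remainder estimate, and they assume bounded brackets. With a nilpotent parameter the remainder is zero, and the exponential has only polynomial growth. This is why finitely many moments suffice.

Truncated algebras and the scale $L^{N/k}$ are used by Friz, Hager and Tapia \cite{FHT22,FHT24}, who obtain diamond recursions as the commutative projection of a theorem on signature cumulants. They cover graded data, so we claim no novelty for the identity in Lemma~\ref{key}, only for its short proof. Their argument starts from the conditional expected signature, passes to its logarithm, and estimates the resulting terms in semimartingale norms. In ours, the one stochastic integral $\int e^XdM$ is never estimated.

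Fukasawa and Matsushita \cite{FM} derive the $\mK$ recursion from an aggregation property of Bell polynomials and a limit along partitions. They carry out this limit for bounded variables and refer to \cite{FGR} for the general case. Both \cite{FM} and \cite{FHT22} allow jumps, which we do not treat.

A martingale can be exponentially integrable while its bracket is not. This is familiar from the comparison of the criteria of Novikov and Kazamaki \cite{Kaz}, and the first example below is an instance of it.

\section{Examples}

\subsection{A Gaussian variable with divergent forest expansion}

\begin{example}\label{counter}
Let $B$ be a standard Brownian motion in its own filtration. Take $T=2$ and
\[
A_T=B_1\operatorname{sgn}(B_2-B_1).
\]
This variable is standard normal, so $\E e^{xA_T}<\infty$ for every real $x$. We have $Y_t=0$ for $t\le1$, and $Y_t=B_1U_t$ for $t\ge1$, where $U_t=\E_t\operatorname{sgn}(B_2-B_1)$. The martingale $U$ is independent of $B_1$, starts at $0$, stays in $(-1,1)$ before time $2$, and ends at $\pm1$.

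By the Dambis--Dubins--Schwarz theorem \cite[Ch.~V.1]{RY}, $U_t=\beta_{\angl U_t}$ for a Brownian motion $\beta$. Hence $\sigma=\angl U_2$ is the exit time of $\beta$ from $(-1,1)$, and is unbounded. Now $\angl Y_T=B_1^2\sigma$ with independent factors, and $\E e^{cB_1^2}=\infty$ for $c\ge\frac12$. Since $\mathbb P(b\sigma\ge\frac12)>0$, it follows that
\[
\E e^{b\angl Y_T}=\infty\qquad\text{for every }b>0 .
\]
So at $t=0$ the left side of \eqref{Gconv} is infinite at $z=(0,b)$ for every $b>0$. By the converse in the proof of Theorem~\ref{thmG}(ii), the series $\sum_k\mG^k_0(0,b)$ diverges for every $b\neq0$. The asymptotic expansion \eqref{Gasym} remains valid.
\end{example}

\subsection{L\'evy area and the second Wiener chaos}

\begin{example}
Let $A_T=\int_0^TH_s\cdot dB_s$, where $B$ is an $n$-dimensional Brownian motion and $H$ is adapted and centred Gaussian in $L^2([0,T];\R^n)$. This includes L\'evy's area and every element of the second Wiener chaos. By Fernique's theorem, the squared norm of a Gaussian vector has exponential moments, and here $\angl Y_T=\|H\|_{L^2}^2$. The Cauchy--Schwarz inequality and the exponential supermartingale give $\E e^{xA_T}\le(\E e^{2x^2\angl Y_T})^{1/2}$, so $A_T$ has exponential moments as well. Thus \eqref{Gconv} holds, and the correction to part (ii) does not affect these applications in \cite{FGR}.
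\end{example}

\end{document}
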